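# Polynomial Termination in VASS from a Single Linear Program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector addition systems with states (VASS) are finite automata with $d$ non-negative counters. Their termination complexity is the length of a longest computation, as a function of the initial counter size $n$. Brázdil, Chatterjee, Kučera, Novotný, and Velan proved that a strongly connected VASS with a positive normal is either non-terminating or has complexity $\Theta(n^k)$, for an efficiently computable integer $k\le d$. The existing proofs decompose the VASS recursively by linear programming duality, and assemble long computations by induction over the decomposition. We give a proof with no decomposition and no duality. First, we write down one linear program with parameter $n$, and every computation yields a solution by counting. Second, we show that every solution yields a computation by a greedy rule: always take the transition that is least used relative to its weight. The exponent $k$ then comes from Cramer's rule, and it is computed in polynomial time by solving the program once.

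## 1 Introduction

*Asymptotic bounds for VASS.* VASS serve as abstractions of concurrent systems and of programs with counters. In both uses one wants to know how the running time grows with the input. This growth is measured by the *termination complexity* $\mathcal L(n)$, the maximal length of a computation whose initial counters are at most $n$.

*Previous results.* Brázdil et al. [1] classified strongly connected VASS by the geometry of their cycle effects. Their main theorem [1, Theorem 4.8] concerns class (C), where some positive linear combination of the counters is increased by no cycle. A terminating VASS in this class has $\mathcal L(n)\in\Theta(n^k)$ for an integer $1\le k\le d$. Termination can be decided, and $k$ computed, in polynomial time for fixed $d$. Zuleger [2] obtained such a classification for conservative VASS, and the joint paper [3] made the running time polynomial also in $d$.

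*Structure of the previous proofs.* The proofs in [1, 2, 3] share one plan. Farkas' lemma identifies the transitions that can be taken only linearly often. These are deleted, and the remaining components are analyzed recursively. One induction gives the upper bound. Another gives the lower bound, by alternating a long computation of an inner component with cycles that undo its effect. Finally, the depth of the recursion is bounded in terms of $d$.

*Our contributions.* We prove the theorem, in the stronger form of [3], without any of these steps.

1. We define a linear program $\mathcal P(n)$ that records how often each transition is taken, and the sum of the counter vectors it produces. Computations yield solutions by counting (Lemma 3.4).
2. We show that a greedy walk turns every solution into a computation of essentially the same length (Lemma 3.5). The analysis counts the crossings of one cut.
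3. The optimum of $\mathcal P(n)$ grows as $n^k$ by Cramer's rule (Lemma 3.6). The bound $k\le d$ follows by counting configurations.

The only external facts used for the main theorem are that a linear function on a non-empty polytope attains its maximum at a vertex, and that rational linear programs are solvable in polynomial time [4]. The greedy walk also gives the other principal result of [1], the characterization of linear complexity (Section 4).

## 2 Preliminaries

### 2.1 Basic Notation

Vectors are compared component-wise, and $\vec n$ is the vector with all components equal to $n$. Constants, including those hidden by $O$, $\Omega$, and $\Theta$, may depend on the VASS but not on $n$.

### 2.2 Syntax and Semantics of VASS

A *$d$-dimensional VASS*, where $d\ge1$, is a pair $\mathcal A=(Q,T)$ with a finite set $Q$ of states and a finite non-empty set $T\subseteq Q\times\mathbb Z^d\times Q$ of transitions. We write $t=(\mathit{src}(t),\mathbf u_t,\mathit{trg}(t))$. The sets $\mathit{Out}(q)$ and $\mathit{In}(q)$ contain the transitions with source $q$ and with target $q$, respectively.

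Let $U\ge1$ be the least positive integer bounding all $|\mathbf u_t(i)|$, and let $\|\mathcal A\|$ be the size of $\mathcal A$ with updates written in binary. The setting of [1] is $U=1$. There $|T|\le 3^d|Q|^2$, so time polynomial in $\|\mathcal A\|$ is polynomial in $|Q|$ for fixed $d$.

The *effect* $\mathit{eff}(\pi)$ of a path $\pi$ is the sum of its updates. A *cycle* is a non-empty path that ends where it starts, and it is *short* if it has at most $|Q|$ transitions. As in [1, Section 4], **we assume that $\mathcal A$ is strongly connected**; see Remark 4.2 for the general case. In particular, every state has an outgoing transition. The positive normal condition is the following.

> **(C)** There is $\mathbf c>\vec0$ such that $\mathit{eff}(\gamma)\cdot\mathbf c\le0$ for every short cycle $\gamma$.

### 2.3 Termination Complexity of VASS

A *configuration* $p\mathbf v$ consists of a state $p$ and a vector $\mathbf v\in\mathbb N^d$. Its *size* is the largest component of $\mathbf v$. A *computation* follows a path and adds the updates to the counters, all of which must stay positive (these are the zero-avoiding computations of [1]).

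Let $\mathcal L(n)\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths of computations initiated in configurations of size $n$. The VASS is *terminating* if $\mathcal L(n)$ is finite for all $n$. Raising the initial counters preserves computations, so $\mathcal L$ is non-decreasing. Further, $\mathcal L(n)\ge\lfloor (n-1)/U\rfloor$, so $\mathcal L(n)\in\Omega(n)$.

Condition (C) is needed only for the following observation from [1].

**Lemma 2.1.** *If (C) holds, there is $a\in\mathbb N$ such that, for all $n\ge1$, the counters never exceed $an$ in a computation initiated in a configuration of size $n$.*

*Proof.* A path with at least $|Q|$ transitions contains a short cycle, and deleting this cycle does not decrease the product of the effect with $\mathbf c$. Hence $\mathit{eff}(\pi)\cdot\mathbf c\le |Q|U\,(\vec1\cdot\mathbf c)$ for every path $\pi$. Every visited vector $\mathbf v$ therefore satisfies $\mathbf v\cdot\mathbf c\le(n+|Q|U)(\vec1\cdot\mathbf c)$. The claim follows because $\mathbf v\ge\vec0$ and $\mathbf c>\vec0$. ∎

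## 3 Polynomial Termination Time

In this section we prove the main theorem.

**Theorem 3.1** ([1, 3])**.** *Let $\mathcal A$ be a strongly connected $d$-dimensional VASS satisfying (C). Whether $\mathcal A$ is terminating can be decided in time polynomial in $\|\mathcal A\|$. If it is, then $\mathcal L(n)\in\Theta(n^k)$ for some $k\in\{1,\dots,d\}$, and $k$ can be computed in time polynomial in $\|\mathcal A\|$.*

### 3.1 The Linear Program

For each transition $t$ we use variables $x_t\in\mathbb R$ and $\mathbf y_t\in\mathbb R^d$. Intuitively, $x_t$ is the number of times $t$ is taken, and $\mathbf y_t$ is the sum of the counter vectors seen just *after* taking it. Then $\mathbf y_t-x_t\mathbf u_t$ is the sum of those seen just *before*.

**Definition 3.2.** For $n\ge1$, the program $\mathcal P(n)$ is to **maximize** $\sum_{t\in T}x_t$ subject to the following constraints, for all $t\in T$ and $q\in Q$:

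$$1\le x_t\le n^{d+1},\tag{1}$$

$$\sum_{t\in \mathit{Out}(q)}x_t=\sum_{t\in \mathit{In}(q)}x_t,\tag{2}$$

$$\vec 0\le\mathbf y_t\le x_t\,\vec n,\tag{3}$$

$$\sum_{t\in \mathit{Out}(q)}(\mathbf y_t-x_t\mathbf u_t)\ \le\ \sum_{t\in \mathit{In}(q)}\mathbf y_t+\vec n.\tag{4}$$

Its optimal value, when it is feasible, is denoted by $\Phi(n)$.

Constraint (4) says that a state is left with the counters with which it was entered, up to one initial vector. The upper bound in (1) keeps the program bounded when $\mathcal A$ is non-terminating.

**Example 3.3.** Consider the quadratic VASS of [1, Fig. 2(a)]. It has a loop $(-1,1)$ on $q_1$, a loop $(1,-1)$ on $q_2$, and switches $s=(q_1,(0,0),q_2)$ and $s'=(q_2,(-1,0),q_1)$. The loops cancel, so the total effect alone does not limit their use. However, what one loop produces must be carried to the other, and by (3) each use of a switch carries at most $n$.

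One solution has $x_t=n^2$ and $\mathbf y_t=\vec0$ on the loops, $x_s=x_{s'}=n$, $\mathbf y_s=(0,n^2)$, and $\mathbf y_{s'}=(n^2,0)$. A walk that respects these proportions takes about $n$ loops between consecutive switches, which is the worst-case behavior.

### 3.2 Comparing the Program with Computations

We start with the direction from computations to solutions.

**Lemma 3.4.** *If (C) holds, there is $b_1\in\mathbb N^+$ such that, for all $n\ge1$, the program $\mathcal P(b_1n)$ is feasible and $\Phi(b_1n)\ge\min\{\mathcal L(n),n^{d+1}\}$.*

*Proof.* Take a computation of length $\min\{\mathcal L(n),n^{d+1}\}$ initiated in a configuration of size $n$. By strong connectivity, appending at most $\ell=|Q|(|T|+1)$ transitions extends its path to a cycle that contains every transition. Follow this cycle with all initial counters raised by $\ell U$. By Lemma 2.1, the counters stay in $[0,b_1n]$, where $b_1=a+2\ell U$.

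Let $x_t$ be the number of occurrences of $t$, and let $\mathbf y_t$ be the sum of the counter vectors just after these occurrences. Constraints (2) and (3) of $\mathcal P(b_1n)$ are immediate, and (1) holds because $n^{d+1}+\ell\le(b_1n)^{d+1}$.

The two sums in (4) add up the counter vectors at the departures from $q$ and at the arrivals in $q$. Every departure except the very first step is matched by the preceding arrival. The unmatched initial vector is at most $b_1\vec n$, and the unmatched final vector is non-negative. So (4) holds. ∎

The converse is the key step, and it does not need (C).

**Lemma 3.5.** *There is $b_2\in\mathbb N^+$ such that $\mathcal L(b_2n)\ge\lfloor\sum_t x_t\rfloor$ for all $n\ge1$ and all feasible solutions $(x,\mathbf y)$ of $\mathcal P(n)$.*

The computation always takes an outgoing transition $t$ whose number of previous uses, divided by $x_t$, is least. Each state thus works through its share of the solution at its own pace. The two ends of a transition $t$ differ in progress by only $O(1/x_t)$, while $\mathbf y_t$ is at most $x_t\vec n$. So the transition accounts for a deficit of only $O(n)$. The proof is in Section 5.1.

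The last ingredient is a standard property of parametric linear programs (cf. [5]). We prove it in Section 5.2.

**Lemma 3.6.** *Suppose $\mathcal P(n)$ is feasible for arbitrarily large $n$. Then $\Phi(n)\in\Theta(n^k)$ for some $k\in\{0,\dots,d+1\}$, which can be computed in time polynomial in $\|\mathcal A\|$.*

*Proof of Theorem 3.1.* By Lemma 3.4, we can apply Lemma 3.6 and compute $k$. Lemmas 3.4 and 3.5, with the monotonicity of $\mathcal L$, give

$$\min\{\mathcal L(n),n^{d+1}\}\in O(n^k)\qquad\text{and}\qquad\mathcal L(n)\in\Omega(n^k).$$

If $k\le d$, the minimum equals $\mathcal L(n)$ for all large $n$. Hence $\mathcal A$ is terminating and $\mathcal L(n)\in\Theta(n^k)$. Here $k\ge1$ because $\mathcal L(n)\in\Omega(n)$.

If $k=d+1$, then for large $n$ some computation from a configuration of size $n$ has more than $|Q|(an)^d$ steps. By Lemma 2.1 it repeats a configuration, so $\mathcal A$ is non-terminating. ∎

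## 4 Linear Termination Time

Lemma 3.5 also yields Theorems 3.3 and 3.5 of [1] for strongly connected VASS. This section is not needed for Theorem 3.1, and it does not assume (C). A *weighted linear ranking function* is a solution $\mathbf c\in\mathbb R^d$, $h\in\mathbb R^Q$ of

$$\mathbf c\ge\vec0,\qquad h_p-h_q\ge\mathbf c\cdot\mathbf u+1\quad\text{for all }(p,\mathbf u,q)\in T.\tag{5}$$

Its existence is decidable in polynomial time [4].

**Theorem 4.1** ([1])**.** *Let $\mathcal A$ be strongly connected.*

*(a) If (5) has a solution, then $\mathcal L(n)\in\Theta(n)$, and some positive vector has a negative product with the effect of every short cycle.*

*(b) Otherwise, $\mathcal L(n)\in\Omega(n^2)$, and there is no such vector.*

*Proof.* (a) The value $\mathbf c\cdot\mathbf v+h_p$ of a configuration $p\mathbf v$ is initially $O(n)$, is bounded from below, and drops by at least $1$ in every step. Summing (5) along a cycle $\gamma$ gives $\mathit{eff}(\gamma)\cdot\mathbf c\le-1$. So $\mathbf c+\vec\varepsilon$ is the required vector for small $\varepsilon>0$.

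(b) By Farkas' lemma, there is a non-zero $w\in\mathbb R^T_{\ge0}$ that satisfies (2) and $\sum_t w_t\mathbf u_t\ge\vec0$. Such a flow is a non-negative combination of simple cycles, which excludes a vector as in (a).

Put $\mathbf g_q=\sum_{t\in \mathit{Out}(q)}w_t\mathbf u_t$, and fix a state $r$. For every counter $i$ and state $q\ne r$, send $|\mathbf g_q(i)|$ units along a path from $q$ to $r$ if $\mathbf g_q(i)\ge0$, and along a path from $r$ to $q$ otherwise. Let $\mathbf f_t\ge\vec0$ be the total sent through $t$. Then

$$\sum_{t\in \mathit{Out}(q)}\mathbf f_t-\sum_{t\in \mathit{In}(q)}\mathbf f_t\le\mathbf g_q\qquad\text{for all }q\in Q.$$

This is an equality for $q\ne r$, and for $q=r$ it follows from $\sum_q\mathbf g_q\ge\vec0$.

Let $e_t\ge1$ count the occurrences of $t$ in a fixed cycle through all transitions. Put $x_t=ne_t+n^2w_t$ and $\mathbf y_t=n^2\mathbf f_t$. This is a feasible solution of $\mathcal P(Dn)$ for a large enough integer constant $D$. Indeed, (2) is clear, (1) and (3) follow from $n\le x_t\in O(n^2)$, and the terms of order $n^2$ in (4) satisfy the displayed inequality. The value of this solution is $\Omega(n^2)$, and Lemma 3.5 applies. ∎

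**Remark 4.2.** A general VASS is handled through its strongly connected components that contain a transition. Suppose each of them has linear complexity or satisfies (C). A computation passes through at most $|Q|$ components, and each enlarges the configuration by at most a constant factor. Hence the VASS is terminating iff all components are, and its degree is then the largest of their degrees. In particular, a VASS has complexity $O(n)$ iff all of its components do.

## 5 Technical Proofs

### 5.1 Proof of Lemma 3.5

Fix a feasible solution $(x,\mathbf y)$ of $\mathcal P(n)$, and put $K=|T|+1$. We build a path step by step from an arbitrary state. Let $z_t$ be the number of times $t$ has been taken so far, and define the *clock* of a state $q$ by

$$\lambda_q=\min_{t\in \mathit{Out}(q)} z_t/x_t .$$

In state $q$, the path takes a transition attaining this minimum. Clocks are non-negative and never decrease.

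Consider any prefix of length at most $\sum_t x_t$, and let $z$ and $\lambda$ denote the values at its end. We bound its effect $\sum_t z_t\mathbf u_t$ from below.

*Every transition follows the clock of its source.* For all $t$,

$$\lambda_{\mathit{src}(t)}\,x_t\ \le\ z_t\ \le\ \lambda_{\mathit{src}(t)}\,x_t+1.\tag{6}$$

The first inequality holds by definition. The second is trivial if $z_t=0$. Otherwise, the clock of $\mathit{src}(t)$ was equal to $(z_t-1)/x_t$ just before $t$ was last taken, and it has not decreased since.

*Neighboring clocks are close.* For all $t$,

$$(\lambda_{\mathit{trg}(t)}-\lambda_{\mathit{src}(t)})\,x_t\le K.\tag{7}$$

Let $\theta=\lambda_{\mathit{trg}(t)}$. We may assume $\lambda_{\mathit{src}(t)}<\theta$. Let $I$ and $E$ be the sets of transitions that enter and exit the set $S=\{q\mid\lambda_q\ge\theta\}$, so that $t\in I$. By (2), the sets $I$ and $E$ have the same total $x$-weight. A path exits $S$ at most once more than it enters. With (6), we obtain

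$$\theta\sum_{s\in I}x_s\ =\ \theta\sum_{s\in E}x_s\ \le\ \sum_{s\in E}z_s\ \le\ 1+\sum_{s\in I}z_s\ \le\ K+\sum_{s\in I}\lambda_{\mathit{src}(s)}\,x_s .$$

Thus $\sum_{s\in I}(\theta-\lambda_{\mathit{src}(s)})\,x_s\le K$. All summands are positive, and the summand for $s=t$ is the left-hand side of (7).

*All clocks are bounded.* Since $\sum_t z_t\le\sum_t x_t$, some $t$ has $z_t\le x_t$, so some clock is at most $1$. By (7) and $x_t\ge1$, the clock rises by at most $K$ along a transition. By strong connectivity, $\lambda_q\le K|Q|$ for all $q$.

*The effect is at least $-O(n)$.* We apply (6), then (4), and then regroup by transitions:

$$\begin{aligned}
\sum_t z_t\mathbf u_t
&\ \ge\ \sum_q\lambda_q\sum_{t\in \mathit{Out}(q)}x_t\mathbf u_t\ -\ |T|U\,\vec1\\
&\ \ge\ \sum_q\lambda_q\Big(\sum_{t\in \mathit{Out}(q)}\mathbf y_t-\sum_{t\in \mathit{In}(q)}\mathbf y_t-\vec n\Big)\ -\ |T|U\,\vec1\\
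&\ =\ -\sum_t(\lambda_{\mathit{trg}(t)}-\lambda_{\mathit{src}(t)})\,\mathbf y_t\ -\ \sum_q\lambda_q\,\vec n\ -\ |T|U\,\vec1 .
\end{aligned}$$

By (3) and (7), each term $(\lambda_{\mathit{trg}(t)}-\lambda_{\mathit{src}(t)})\,\mathbf y_t$ is at most $K\vec n$. So the effect is at least $-(b_2-1)\vec n$, where

$$b_2=K|T|+K|Q|^2+|T|U+1.$$

This holds for every prefix of length at most $\sum_t x_t$. Starting from $b_2\vec n$, the counters therefore stay positive for $\lfloor\sum_t x_t\rfloor$ steps. ∎

### 5.2 Proof of Lemma 3.6

Write $\mathcal P(n)$ as a system of inequalities in $m=(d+1)|T|$ variables. Its coefficients and right-hand sides are integer polynomials in $n$. Define the *norm* of a polynomial as the sum of the absolute values of its coefficients. All entries have norm at most $U$, so a determinant of order at most $m+1$ formed from such entries has norm at most $M=(m+1)!\,U^{m+1}$.

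Let $P$ be a non-zero integer polynomial of degree $e$ and norm at most $M$, and let $n\ge2M$. The lower-order terms of $P(n)$ have total absolute value at most $Mn^{e-1}\le n^e/2$. Hence

$$P(n)\text{ has the sign of its leading coefficient, and }\ n^e/2\le|P(n)|\le Mn^e.\tag{8}$$

For a set $B$ of $m$ inequalities, let $\Delta_B$ be the determinant of their coefficient matrix. If $\Delta_B(n)\neq0$, making these inequalities tight determines a unique point. By Cramer's rule, the objective value and the slack of every inequality at this point have the form $P(n)/\Delta_B(n)$. Up to sign, $P$ is the determinant of order $m+1$ obtained by bordering the matrix with the right-hand sides and with the row in question.

By (8), whether $B$ determines a feasible point is therefore the same for all $n\ge2M$. Call $B$ *feasible* if it does. By (1) and (3), the feasible region is bounded, so it has an optimal vertex whenever it is non-empty. Hence some $B$ is feasible, and for all $n\ge2M$ the value $\Phi(n)$ is the largest objective value of a feasible $B$.

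Each of these values is positive. By (8), it lies within a factor $2M$ of $n^{k_B}$, where the integer $k_B=\deg P-\deg\Delta_B$ does not depend on $n$. Taking $k=\max_B k_B$ over the feasible $B$ gives

$$\frac{n^k}{2M}\ \le\ \Phi(n)\ \le\ 2M\,n^k\qquad\text{for all }n\ge2M.\tag{9}$$

Since $1\le\Phi(n)\le|T|\,n^{d+1}$, we have $0\le k\le d+1$.

To compute $k$, solve $\mathcal P(n_0)$ for $n_0=5M^2$. The number $n_0^{d+1}$ has polynomially many bits, so this takes polynomial time [4]. By (9) and $n_0>4M^2$, the exponent $k$ is the least $j\in\mathbb N$ with $\Phi(n_0)\le2Mn_0^{\,j}$. ∎

## 6 Related Work

*Results on VASS.* Theorems 3.1 and 4.1 are due to [1, 2, 3], and our contribution is the proof. The recursive algorithms of [2, 3] are dual to the zero-cycle algorithm of Kosaraju and Sullivan [6]. Leroux [7] and Zuleger [8] developed that approach for VASS outside class (C), which Theorem 3.1 does not cover. See [9] for a survey.

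*Linear programming bounds.* The closest precursor of $\mathcal P(n)$ is the program used in [2, 3] for linear complexity. It has the variables $x_t$, the constraint (2), and a bound on the total effect. Variables resembling $\mathbf y_t$ occur in performance bounds for queueing networks [10, 11]. We have not found the program $\mathcal P(n)$, or Lemma 3.5, in the literature. Lemma 3.6 is an instance of Jeroslow's asymptotic linear programming [5].

*Deterministic walks.* The greedy rule is a weighted relative of rotor walks [12] and of least-used-first graph exploration [13]. Comparing traversal counts across a cut, as in the proof of (7), is a familiar device for such walks (see, e.g., [14]).

## 7 Conclusion

For VASS with a positive normal, one linear program determines the termination complexity up to constant factors, and a greedy walk attains it. The algorithm works with large numbers, so we do not claim that it is faster in practice than the recursive one. A natural question is whether giving each counter its own bound in (3) leads to an equally short proof of the general polynomial bounds of [8].
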